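\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\aut}{aut}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\UW}{UW}
\newcommand{\G}{\mathcal G}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Characteristic classes and volume in the Hofer metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

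\begin{document}

\begin{abstract}
Let $(M,\omega)$ be a closed symplectic manifold with $\omega(\pi_2(M))\subset\hbar\Z$. We prove a systolic inequality for $\Ham(M,\omega)$ in every dimension $k\ge2$: a cycle homologous to a $k$--sphere with a nonzero Reznikov or quantum characteristic class has Hofer volume at least $c_k\hbar^k$. For simply connected $M$ the same holds for every sphere that is rationally nontrivial as a family of homotopy equivalences. The inequality applies to every nontrivial Hamiltonian $SU(2)$ action and to all the rational homology of $PU(n+1)\subset\Ham(\CP^n)$. These classes also survive in the Hofer completion, and no small Hofer ball carries them. Finally we answer a question of Savelyev, by showing that a Lie subgroup which minimizes Hofer volume locally need not minimize it in its homotopy or homology class.
\end{abstract}

\maketitle

\section{Introduction}

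The Hamiltonian group of a closed symplectic manifold has a homotopy type, which comes from the $C^\infty$ topology. It also has the Hofer metric, which does not see derivatives of Hamiltonians at all. In dimension one the two are tied together by the Seidel representation \cite{Se}, which forces many noncontractible loops to be long. Savelyev \cite{Sa08} introduced quantum characteristic classes in order to carry this relation to higher dimensions. He obtained sharp bounds for the longest loop in a family, and he asked about volume.

We show here that characteristic classes, both classical and quantum, force cycles in the Hamiltonian group to have a definite volume. We begin by recalling the geometry involved.

\subsection{Hofer length and Hofer volume}

Let $(M,\omega)$ be a closed connected symplectic manifold of dimension $2n$, and give $\G=\Ham(M,\omega)$ the $C^\infty$ topology. A tangent vector to $\G$ is a function $H$ on $M$ of mean zero, and its Hofer norm is
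\[
\|H\|=\max H-\min H .
\]
This defines the length $L$ of a path and the bi-invariant Hofer metric $d$. The basic result on circle subgroups is the following.

\begin{theorem}[McDuff--Slimowitz \cite{MSl}, see also \cite{MT}]\label{thm.msl}
A semifree Hamiltonian circle action on $M$ minimizes $L$ in its homotopy class.
\end{theorem}

A smooth map $f$ from a compact $k$--manifold to $\G$ pulls the Hofer norm back to a possibly degenerate Finsler metric. We write $\Vol(f)$ for its Busemann--Hausdorff volume. It is at least the Hausdorff measure $\mathcal H^k$ of the image of $f$ in $(\G,d)$. The other usual Finsler volumes, such as that of Holmes and Thompson, agree with it up to factors depending only on $k$; see \cite{AT}. Savelyev names the following as a motivation for his paper.

\begin{question}[{\cite[Section 1.5]{Sa08}}]\label{q.sav}
If a homomorphism from a compact Lie group to $\G$ is a local minimum of Hofer volume, does it minimize volume in its homotopy class, or in its homology class?
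\end{question}

Behind this lies a more basic problem: is the infimum of the volume in such a class positive? For $k\ge2$ the only lower bounds we know of come from Gromov's systolic inequality \cite{Gr83}. They concern cycles that are essential for the fundamental group, and say nothing about $SU(2)$. Reznikov \cite{Re} detects $SU(2)$ by the closed form $\int_M H_1\{H_2,H_3\}\,\omega^n$, but this form is unbounded in the Hofer norm and so calibrates nothing. The bounds of Savelyev \cite{Sa08} and Chow \cite{Ch} apply to sweepouts by loops, and a sphere of small diameter need not have a sweepout by short loops \cite{Li}.

\subsection{The systolic inequality}

A class $\alpha\in\pi_k(\G)$ determines, by clutching, a Hamiltonian fibration $P_\alpha\to S^{k+1}$ with fiber $M$. Let $\aut(M)$ be the space of homotopy equivalences of $M$. If $M$ is monotone, Savelyev's homomorphism
\[
\Psi\colon H_*(\Omega\G;\Q)\to QH_{2n+*}(M)
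\]
is defined, and we write $\Psi(\alpha)$ for its value on the sphere in $\Omega\G$ adjoint to $\alpha$.

\begin{definition}\label{def.det}
A class $\alpha\in\pi_k(\G)$ with $k\ge2$ is \emph{detected} if at least one of the following holds.
\begin{itemize}
\item[(D1)] Some polynomial in classes $x_1,\dots,x_l\in H^2(P_\alpha;\R)$ is nonzero on $P_\alpha$ but vanishes on the fiber.
\item[(D2)] $M$ is simply connected and $\alpha$ has infinite order in $\pi_k(\aut(M))$.
\item[(D3)] $M$ is monotone and $\Psi(\alpha)\ne0$.
\end{itemize}
A class $z\in H_k(\G;\Q)$ with $k\ge2$ is \emph{detected} in either of the following cases.
\begin{itemize}
\item[(i)] It is the Hurewicz image of a detected class.
\item[(ii)] It is the image of a nonzero class in $H_k(G;\Q)$ under a homomorphism $G\to\G$, where $G$ is a compact connected semisimple Lie group and every element of infinite order in $\pi_*(G)$ maps to a detected class.
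\end{itemize}
\end{definition}

Let $u\in H^2(P_\alpha;\R)$ be the coupling class. Applied to $u^{n+1}$, condition (D1) covers every $\alpha$ with a nonzero Reznikov number $\int_{P_\alpha}u^{n+j}$, where $2j=k+1$; see \cite{Re,KM}.

We say that $Y\subset\G$ \emph{carries} $z$ if $z$ lies in the image of $H_k(Y;\Q)$. Here is our main result.

\begin{theorem}\label{thm.main}
For each $k\ge2$ there is a constant $c_k>0$ with the following property. Suppose that $\omega(\pi_2(M))\subset\hbar\Z$ with $\hbar>0$, and that $z\in H_k(\G;\Q)$ is detected. Then every compact set $Y\subset\G$ that carries $z$ satisfies
\[
\mathcal H^k(Y)\ \ge\ c_k\,\hbar^k .
\]
In particular, every smooth integral cycle that represents a nonzero multiple of $z$ has Hofer volume at least $c_k\hbar^k$.
\end{theorem}

We call $M$ \emph{rational} if such an $\hbar$ exists. Monotone manifolds are rational, and so are projective manifolds with a Hodge form.

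\begin{corollary}\label{cor.ex}
The following classes are detected, and so satisfy the inequality of Theorem~\ref{thm.main}.
\begin{enumerate}
\item The image of $[SU(2)]$ under any nontrivial homomorphism $SU(2)\to\G$, for any rational $M$.
\item The image of any nonzero rational homology class of positive degree of $PU(n+1)$ when $M=\CP^n$, or of a compact connected semisimple group $G$ when $M$ is the flag manifold $G/T$ with a rational invariant form.
\item Every nonzero class of positive degree in $H_*(\G;\Q)$, when $M$ is $S^2$, $\CP^2$ or the monotone $S^2\times S^2$.
\end{enumerate}
\end{corollary}

\subsection{Hofer continuity of characteristic classes}

Theorem~\ref{thm.main} follows from a stronger statement. Let $V_r$ be the Rips complex of $(\G,d)$, whose simplices are the finite subsets of diameter less than $r$. It depends only on the metric. If $\widehat\G$ is the completion of $(\G,d)$, there are natural maps $\G\to\widehat\G\to V_r$; see Section~\ref{sec.rips}. Put
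\[
r_k=\frac{\hbar}{20\,(k+1)^4}.
\]

\begin{theorem}\label{thm.rips}
Suppose that $\omega(\pi_2(M))\subset\hbar\Z$. Then a detected class $z\in H_k(\G;\Q)$ has nonzero image in $H_k(V_{r_k};\Q)$.
\end{theorem}

\begin{corollary}\label{cor.ball}
Such a class $z$ is nonzero in $H_k(\widehat\G;\Q)$, and it is not carried by any open Hofer ball of radius $r_k/2$.
\end{corollary}

For example, $\pi_*(PU(n+1))\otimes\Q$ injects into the rational homotopy of the Hofer completion of $\Ham(\CP^n)$. Results of this type for the fundamental group are due to Humili\`ere, Jannaud and Leclercq \cite{HJL}.

Lalonde and Savelyev \cite{LS} conjectured that a sufficiently small Hofer ball can be contracted inside $\G$. Savelyev \cite{Sa16} proved a version of this for spaces of short loops when $M$ is a surface. Corollaries~\ref{cor.ex} and~\ref{cor.ball} give the conjecture in rational homology for $\CP^2$ and the monotone $S^2\times S^2$. They also show that, for rational simply connected $M$, a $k$--sphere in a ball of radius $r_k/2$ has finite order in $\pi_k(\aut(M))$ when $k\ge2$.

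\subsection{Local and global minima}

Although volume cannot collapse in a detected class, the answer to Question~\ref{q.sav} is negative. In the next theorem, volume means either Busemann--Hausdorff or Holmes--Thompson volume, and ``local'' refers to the $C^\infty$ topology on maps.

\begin{theorem}\label{thm.local}
\begin{enumerate}
\item Let $M=\CP^1\times\CP^2$, where the lines in both factors have area $1$. Let $h\colon T^2\to\G$ be the action that rotates the first homogeneous coordinate of each factor. Then $h$ is a local minimum of volume. However, $h$ is homotopic to a map into a circle, so that the infimum of the volume in its homotopy class and in its homology class is zero.
\item Let $M=S^2\times S^2$ be monotone. The diagonal action of $SO(3)$ is a local minimum of volume, but it is rationally homologous to an integral cycle with one quarter of its volume.
\end{enumerate}
\end{theorem}

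\subsection{The method}

Suppose that a sphere in $\G$ can be filled in $V_r$. The filling is a ball of which only the edges map to $\G$, and they map to short paths. We use it to construct connections on the family of fibrations over $S^2$ defined by the sphere. On each $S^2$ the connection is flat away from finitely many tiny discs.

There is no bound on the number of discs, so the total curvature is uncontrolled and the usual energy inequality is of no use. But the discs are separated by long necks, and each carries little curvature. Rationality lets us round off the error in each disc separately, and we conclude that no holomorphic section has negative area. The sections of area zero then form a compact moduli space, and this makes the characteristic classes vanish.

Several ingredients are borrowed. The relation between curvature and holomorphic sections is due to Polterovich \cite{Po}. Savelyev \cite{Sa12} treats sections of negative area as the analogue of jumping curves. The use of sections to trivialize the topology of a fibration goes back to \cite{Se,LMP,Mc}, and low energy sections are used in this way in \cite{Sa16}. Extending a map over the edges of a filling is Gromov's device \cite{Gr83}. Nabutovsky, Rotman and Sabourau \cite{NRS} use it to produce sweepouts by short graphs, which are close in spirit to our discs.

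\subsection{Some questions}

Our constants are far from sharp, and our proof needs rationality. We do not know the answers to the following.

\begin{question}
Does every detected class have positive minimal volume when $M$ is not rational?
\end{question}

\begin{question}
Does $SO(3)\subset\Ham(S^2)$ minimize Hofer volume in its homology class?
\end{question}

\section{Preliminaries and setup}

Until the end of Section~\ref{sec.proofs} we assume that $\omega(\pi_2(M))\subset\hbar\Z$.

\subsection{Connections and holomorphic sections}

Our reference is \cite[Chapter 8]{MS}. Sign conventions will play no role. A Hamiltonian connection on $U\times M$ is a $1$--form $A$ on $U$ with values in functions of mean zero. It has a curvature
\[
R(A)=dA+\tfrac12\{A\wedge A\}
\]
and a closed coupling form $\Omega_A$, which restricts to $\omega$ on the fibers. These notions make sense on any Hamiltonian fibration, and $u=[\Omega_A]$ does not depend on $A$.

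A smooth map $F\colon U\to\G$ defines a trivialization $(x,p)\mapsto(x,F(x)p)$. It also defines a flat connection $A_F$, whose horizontal sections are $x\mapsto F(x)p$. The values of $A_F$ are the Hamiltonians generating the derivatives of $F$. In the trivialization $F$ the coupling form of $A_F$ is $\omega$.

Suppose that the base is a Riemann surface, and let $J$ be a compatible almost complex structure on the fibers. A section $s$ is \emph{holomorphic} if its covariant derivative $\nabla s$ is complex linear. Since $\max|H|\le\|H\|$ for $H$ of mean zero, the pointwise energy identity gives
\begin{equation}\label{eq.energy}
\int_U s^*\Omega_A\ \ge\ \frac12\int_U|\nabla s|^2-\int_U\|R(A)\|
\end{equation}
for every region $U$ in the base. Over $S^2$ we call $u(s)=\int s^*\Omega_A$ the \emph{area} of $s$.

We use Gromov compactness in the following form. If the data $(A,J)$ converge, a sequence of holomorphic sections of bounded area has a subsequence converging to a holomorphic section together with finitely many holomorphic spheres in the fibers. Each nonconstant sphere has area at least $\hbar$.

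\subsection{The action of a loop}

Let $\ell$ be a loop in $\G$. Gluing a product to $D^2\times M$ along the boundary by means of $\ell$ gives a fibration $X_\ell\to S^2$. It has sections, and their areas form a coset of $\omega(\pi_2(M))$. This defines the action homomorphism
\[
a\colon\pi_1(\G)\to\R/\hbar\Z .
\]

\begin{lemma}\label{lem.action}
The class $a(\ell)$ has a representative of absolute value at most $L(\ell)$.
\end{lemma}

\begin{proof}
Up to sign, the coset above is the action spectrum of the normalized Hamiltonian generating $\ell$. On a rational manifold, the spectral invariant of the unit belongs to the action spectrum, and its absolute value is at most the Hofer length \cite{Oh}.
\end{proof}

\subsection{The family of fibrations of a homotopy class}\label{sec.family}

Let $\alpha\in\pi_k(\G)$ with $k\ge2$, and put $m=k+1$. Write points of $\R^m=\R^{k-1}\times\C$ as $x=(b,w)$, and set
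\[
B=\R^{k-1}\cup\{\infty\},\qquad S^2=\C\cup\{\infty\},\qquad W=\{|b|\le1,\ |w|\le1\}.
\]
Represent $\alpha$ by a smooth family of based loops $\ell_b$ in $\G$, with $\ell_b$ constant for $|b|\ge1/2$. Define
\[
f(b,w)=\ell_b(w/|w|)\quad\text{if }|w|>1/2,\qquad f(b,w)=\id\quad\text{if }|b|>1/2 .
\]
Then $f$ is smooth with bounded derivative on a neighborhood of the closure of $\R^m\setminus W$. With a suitable orientation of $\partial W$, the restriction $f|_{\partial W}$ represents $\alpha$.

Glue the product bundles over $B\times\C$ and over $(B\times S^2)\setminus W$ by $f$. This gives a Hamiltonian fibration $E\to B\times S^2$ with an \emph{inner} and an \emph{outer} trivialization. Its restriction to $\{b\}\times S^2$ is $X_{\ell_b}$. The same gluing over $S^m=\R^m\cup\{\infty\}$ gives $P_\alpha$, so the collapse $B\times S^2\to S^m$ lifts to a bundle map $q\colon E\to P_\alpha$ of degree one. The loops $\ell_b$ are contractible, and so every section over $\{b\}\times S^2$ has area in $\hbar\Z$.

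Fix a compatible almost complex structure $J_0$ on $M$. We say that data $(A,J)$ on $E$ are \emph{standard at infinity} if, outside a compact subset of $\R^m$, they are the trivial connection and $J_0$ in the outer trivialization.

\begin{definition}
A \emph{jumping section} is a holomorphic section of negative area over some $\{b\}\times S^2$. The class $\alpha$ is \emph{semistable} if, for some representative, $E$ has data that are standard at infinity and admit no jumping section.
\end{definition}

The name comes from the case of a holomorphic vector bundle on $\CP^1$. Its projectivization has no holomorphic section of negative area exactly when the bundle is semistable.

\subsection{The Rips complex}\label{sec.rips}

We regard the points of $V_r$ as finitely supported probability measures on $\G$ whose support has diameter less than $r$. It is a connected CW complex, based at the point mass $\delta_{\id}$. Since $d$ is bi-invariant, convolution gives maps
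\begin{equation}\label{eq.conv}
V_r\times V_{r'}\to V_{r+r'} .
\end{equation}
They are associative, have unit $\delta_{\id}$, and are continuous on products of finite subcomplexes.

Write $\mathbb B(\gamma,r)$ for the open Hofer ball. Take a locally finite partition of unity $\{\varphi_i\}$ on $\widehat\G$, with $\varphi_i$ supported in $\mathbb B(\gamma_i,r/2)$ and $\gamma_i\in\G$. It defines a continuous map
\[
\iota\colon\widehat\G\to V_r,\qquad \iota(\gamma)=\sum_i\varphi_i(\gamma)\,\delta_{\gamma_i},
\]
and we may arrange that $\iota(\id)=\delta_{\id}$. We also write $\iota$ for its composition with the continuous map $\G\to\widehat\G$. By construction,
\begin{equation}\label{eq.supp}
\supp\iota(\gamma)\subset\mathbb B(\gamma,r/2).
\end{equation}
On a compact set, any two maps to $V_r$ satisfying \eqref{eq.supp} are linearly homotopic. In particular $\iota_*$ does not depend on choices, and is compatible with the inclusions $V_r\subset V_{r'}$.

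\section{Semistable classes are not detected}

\begin{proposition}\label{prop.ss}
If a nonzero multiple of $\alpha$ is semistable, then $\alpha$ is not detected.
\end{proposition}

Nonzero multiples of a detected class are detected. This is clear for (D2) and (D3). For (D1), the bundle map $P_{N\alpha}\to P_\alpha$ has degree $N$, and so is injective on real cohomology. We may therefore assume that $\alpha$ itself is semistable. Fix data without jumping sections.

\subsection{The quantum class}

Suppose that $M$ is monotone. By the dimension formula in \cite[Section 3]{Sa08}, $\Psi(\alpha)$ counts holomorphic sections over the spheres $\{b\}\times S^2$ whose vertical Chern number is at most $-(k-1)/2$. Our data are admissible for this count, because the almost complex structure they define on $X_{\ell_b}$ is compatible with the sum of $\Omega_A$ and a large area form on $S^2$.

The fibrations $X_{\ell_b}$ are trivial, so the area of a section is a positive multiple of its vertical Chern number. The sections to be counted are thus jumping sections, and there are none. Hence $\Psi(\alpha)=0$, and (D3) fails.

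\subsection{The moduli space of sections of area zero}

Now let $M$ be any rational manifold. Consider the space of pairs $(b,s)$, where $s$ is a smooth section over $\{b\}\times S^2$. Let $\mathcal S_0$ be the path component that contains the constant sections over $b=\infty$. The area and the vertical Chern number vanish on $\mathcal S_0$. Let $\mathcal M\subset\mathcal S_0$ be the set of pairs with $s$ holomorphic.

\begin{lemma}\label{lem.moduli}
After a small perturbation of $A$, the space $\mathcal M$ is a closed oriented manifold of dimension $2n+k-1$. The maps
\[
\ev\colon\mathcal M\times S^2\to E,\quad (b,s,w)\mapsto s(w),
\]
and
\[
e\colon\mathcal M\to B\times M,\quad (b,s)\mapsto(b,s(\infty)),
\]
both have degree one.
\end{lemma}

\begin{proof}
By Gromov compactness, a sequence of jumping sections for converging data yields a jumping section for the limit data. So the absence of jumping sections persists under small perturbations of $A$ supported in a fixed compact subset of $\R^m$.

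For $b$ near $\infty$ the data are a product. By \eqref{eq.energy}, the holomorphic sections of area zero over such $b$ are exactly the constant ones, and these are regular. A generic perturbation over the remaining compact set of parameters makes the whole parametrized moduli space regular \cite[Section 8.3]{MS}. Thus $\mathcal M$ is an oriented manifold of the stated dimension.

If a sequence in $\mathcal M$ developed a bubble, the section in the limit would have area at most $-\hbar$. This is impossible, so $\mathcal M$ is compact. We compute the degrees over a point with $b$ near $\infty$, where both maps are diffeomorphisms.
\end{proof}

\subsection{Polynomial relations}

The map $\phi=q\circ\ev\colon\mathcal M\times S^2\to P_\alpha$ has degree one, so $\phi^*$ is injective on real cohomology. Let $p\colon\mathcal M\to M$ be the second component of $e$. The restriction of $\phi$ to $\mathcal M\times\{\infty\}$ is $p$, followed by the inclusion of the fiber over $\infty\in S^m$.

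Let $x\in H^2(P_\alpha;\R)$. The integral of $q^*x$ over a section is constant on $\mathcal S_0$. It is zero, because $q$ collapses each constant section over $b=\infty$ to a point. By the K\"unneth formula, $\phi^*x$ is therefore the pullback of $p^*(x|_M)$ to $\mathcal M\times S^2$.

It follows that $\phi^*$ kills any polynomial in degree two classes that vanishes on the fiber. Such a polynomial is then zero on $P_\alpha$, and (D1) fails.

\subsection{Homotopy equivalences}

Let $LM$ be the free loop space, and define $\theta\colon B\times M\to LM$ by $\theta(b,y)(t)=\ell_b(t)y$. If $M$ is simply connected, F\'elix and Thomas \cite[Theorem 3]{FT} proved that the assignment
\[
\alpha\mapsto\theta_*[B\times M]\in H_{2n+k-1}(LM;\Q)
\]
is injective on $\pi_k(\aut(M))\otimes\Q$. So it suffices to show that this class vanishes.

For $(b,s)\in\mathcal M$, write $s_{\rm in}$ and $s_{\rm out}$ for $s$ in the two trivializations. Then $s_{\rm in}(t)=\ell_b(t)s_{\rm out}(t)$ for $|t|=1$. Consider first the loops $t\mapsto\ell_b(t)s_{\rm out}(\rho t)$, as $\rho$ goes from $\infty$ to $1$. Continue with the loops $t\mapsto s_{\rm in}(\rho t)$, as $\rho$ goes from $1$ to $0$. This is a homotopy from $\theta\circ e$ to a map into the constant loops.

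Since $e$ has degree one, the class $\theta_*[B\times M]=(\theta\circ e)_*[\mathcal M]$ comes from $H_{2n+k-1}(M)=0$. Thus (D2) fails, and Proposition~\ref{prop.ss} is proved. \qed

\section{Discontinuous fillings and jumping sections}\label{sec.fill}

This section contains the main step. We keep the notation of Section~\ref{sec.family}.

\begin{theorem}\label{thm.fill}
Let $0<8m^3\varepsilon<\hbar$. Suppose that there are $\eta>0$ and a function $g\colon\R^m\to\G$, not necessarily continuous, such that $g=f$ outside $W$ and
\[
d(g(x),g(x'))<\varepsilon\qquad\text{whenever }|x-x'|<\eta .
\]
Then $\alpha$ is semistable.
\end{theorem}

Unless we say otherwise, we work in the inner trivialization. Write $\Pi_b=\{b\}\times\C$.

\subsection{A family of connections}

Choose linear coordinates $y_1,\dots,y_m$ on $\R^m$ such that $dy_i\wedge dy_j\ne0$ on $\Pi_0$ for all $i\ne j$. Generic coordinates have this property. By scaling them, we can make the cubical lattice with vertices $y\in\Z^m$ as fine as we like. In particular we take its edges to be shorter than $\eta$.

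For a vertex $v$, let $N_v$ be the cube $\{\max_i|y_i-v_i|\le1\}$. Call $v$ \emph{outer} if $N_v$ is disjoint from $W$, and \emph{inner} otherwise. Define $\sigma_v\colon N_v\to\G$ to be $f$ if $v$ is outer, and the constant $g(v)$ if $v$ is inner.

For each edge $e$ from $v$ to $v'$, oriented in a positive coordinate direction, choose a smooth map $\Gamma_e\colon(N_v\cap N_{v'})\times\R\to\G$ with the following properties.
\begin{itemize}
\item[(a)] $\Gamma_e(x,\tau)$ equals $\sigma_v(x)$ for $\tau\le-9/10$, and $\sigma_{v'}(x)$ for $\tau\ge9/10$.
\item[(b)] The Hamiltonian $h_e(x,\tau)$ generating $\partial_\tau\Gamma_e$ satisfies $\|h_e(x,\tau)\|\le\varepsilon$.
\item[(c)] If $v$ and $v'$ are both outer, then $\Gamma_e(x,\tau)=f(x)$.
\end{itemize}
If both vertices are inner, take a path of length less than $\varepsilon$ from $g(v)$ to $g(v')$, and traverse it with speed at most $\varepsilon$. This can be done on a time interval of length $3/2$, keeping the path constant near its ends. If only $v'$ is outer, follow such a path by the image under $f$ of the segment from $v'$ to $x$. The speed on this last piece is at most $\varepsilon$ once the lattice is fine enough, because $f$ has bounded derivative. The case where only $v$ is outer is symmetric.

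Put $\xi_i=y_i-\lfloor y_i\rfloor-\frac12$. For $0<\lambda<1/8$ define
\begin{align*}
Z&=\{\xi_i=0\text{ for at least two indices }i\},\\
Z_\lambda&=\{|\xi_i|\le2\lambda\text{ for at least two indices }i\},\\
O_\lambda&=\{|\xi_i|\le\lambda\text{ for at most one index }i\}.
\end{align*}
The set $Z$ is the codimension two skeleton of the dual cell decomposition. It is a union of affine subspaces, each of which meets every $\Pi_b$ transversally in one point.

Define $F_\lambda\colon O_\lambda\to\G$ as follows. If $|\xi_i|>\lambda$ for all $i$, put $F_\lambda(x)=\sigma_v(x)$, where $v$ is the nearest vertex in the coordinates $y$. If $|\xi_i|\le\lambda$, put
\[
F_\lambda(x)=\Gamma_e(x,\xi_i/\lambda),
\]
where $e$ is the nearest edge in the direction $i$. By (a), $F_\lambda$ is smooth.

Let $K$ be a compact box whose interior contains $N_v$ for every inner vertex $v$. Outside $K$ we have $F_\lambda=f$, by (c), and we extend $F_\lambda$ by $f$ to all of $\R^m\setminus K$. The values of $F_\lambda$ lie in a compact subset of $\G$ that does not depend on $\lambda$.

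Fix a connection $A_0$ on $\R^m\times M$ that equals $A_f$ outside $K$. Fix an even smooth function $\beta\colon\R\to[0,1]$ that equals $1$ on $[-3/2,3/2]$, vanishes outside $[-2,2]$, and is monotone on each half line. Set
\[
\chi_\lambda=\prod_{i<j}\bigl(1-\beta(\xi_i/\lambda)\beta(\xi_j/\lambda)\bigr),
\qquad
A_\lambda=A_0+\chi_\lambda\,(A_{F_\lambda}-A_0).
\]
The function $\chi_\lambda$ vanishes near the complement of $O_\lambda$, so $A_\lambda$ is a smooth connection. It equals the flat connection $A_{F_\lambda}$ outside $Z_\lambda\cap K$, and it equals $A_f$ outside $K$. It therefore extends to $E$.

Finally, fix a fiberwise almost complex structure $J$ on $E$, independent of $\lambda$, such that the data $(A_\lambda,J)$ are standard at infinity.

\subsection{The curvature}

Call a disc $D\subset\C$ \emph{small} if each $y_i$ varies by less than $1/2$ on $\{0\}\times D$.

\begin{lemma}\label{lem.curv}
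For every small disc $D$ we have, uniformly in $b$,
\[
\int_{\{b\}\times D}\|R(A_\lambda)\|\ \le\ 4m^3\varepsilon+O(\lambda).
\]
In particular, the total curvature over $\{b\}\times S^2$ is bounded independently of $b$ and $\lambda$.
\end{lemma}

\begin{proof}
Write $\chi=\chi_\lambda$ and $\zeta=A_{F_\lambda}-A_0$. Since $A_{F_\lambda}$ is flat,
\[
R(A_\lambda)=d\chi\wedge\zeta+(1-\chi)R(A_0)-\tfrac12\chi(1-\chi)\{\zeta\wedge\zeta\}.
\]
This form is supported in $Z_\lambda\cap K$. The intersection of $Z_\lambda$ with $\{b\}\times D$ is covered by at most $m^2$ parallelograms of area $O(\lambda^2)$. So terms of size $O(\lambda^{-1})$ contribute $O(\lambda)$ to the integral.

At a point of $O_\lambda\cap K$ with $|\xi_i|\le\lambda$ we have
\[
\zeta=\lambda^{-1}h_e(x,\xi_i/\lambda)\,dy_i+O(1),
\]
and at the other points of $O_\lambda\cap K$ we have $\zeta=O(1)$. These errors are bounded in $C^1(M)$. Since $dy_i\wedge dy_i=0$, it follows that $\{\zeta\wedge\zeta\}=O(\lambda^{-1})$. We also have
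\[
|\partial\chi/\partial y_j|\le(m-1)\,\lambda^{-1}\,|\beta'(\xi_j/\lambda)| .
\]
Using (b), we find that up to an error $O(\lambda^{-1})$ the norm of the curvature on $\Pi_b$ is at most
\[
(m-1)\,\varepsilon\sum_{i\ne j}\lambda^{-2}\,\mathbf 1_{\{|\xi_i|\le\lambda\}}\,|\beta'(\xi_j/\lambda)|\;|dy_i\wedge dy_j| .
\]
Each pair $(y_i,y_j)$ is a system of affine coordinates on $\Pi_b$. Since $D$ is small, each summand has integral at most $2\int|\beta'|=4$ over $\{b\}\times D$. The total is at most $4m(m-1)^2\varepsilon$.

For the last assertion, cover the projection of $K$ to $\C$ by finitely many small discs.
\end{proof}

\subsection{The actions add up to zero}

Let $Q$ be an oriented square of the lattice, and let $x$ be a point common to the cubes $N_v$ of its four vertices. Concatenating the paths $\Gamma_e(x,\cdot)^{\pm1}$ around $Q$ gives a loop $\ell_Q$ of length at most $8\varepsilon$. Its homotopy class does not depend on $x$. By Lemma~\ref{lem.action}, $a(\ell_Q)$ has a representative $a_Q\in\R$ with $|a_Q|\le8\varepsilon$. It is unique, because $16\varepsilon<\hbar$.

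The classes of the six faces of a lattice $3$--cube add up to zero in the abelian group $\pi_1(\G)$, as one sees by taking $x$ to be the center of the cube. The sum of the six numbers $a_Q$ therefore lies in $\hbar\Z$. Its absolute value is at most $48\varepsilon<\hbar$, so it is zero. Moreover $a_Q=0$ if all the vertices of $Q$ are outer. Thus $(a_Q)$ is a finitely supported cellular $2$--cocycle on $\R^m$.

Let $Q^*\subset Z$ be the cell dual to $Q$. For generic $b$ the plane $\Pi_b$ meets $Z$ only in the interiors of such cells, and $\sum_Q(\Pi_b\cdot Q^*)\,Q$ is a locally finite cycle. Since $m\ge3$, we have $H^2_c(\R^m;\R)=0$. Hence
\begin{equation}\label{eq.sum}
\sum_Q(\Pi_b\cdot Q^*)\,a_Q=0\qquad\text{for generic }b .
\end{equation}

Now fix any $b\in\R^{k-1}$, generic or not. The set $Z\cap K\cap\Pi_b$ is finite. Call its points $(b,w_j)$, and choose disjoint small closed discs $D_j$ centered at the $w_j$. If $b'$ is near $b$ and $\lambda$ is small, then $Z_\lambda\cap K\cap\Pi_{b'}$ lies in the interiors of the discs $\{b'\}\times D_j$.

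\begin{lemma}\label{lem.sum}
There are real numbers $a_j$, with $|a_j|\le4m^2\varepsilon$ and $\sum_ja_j=0$, such that the loop $F_\lambda|_{\{b'\}\times\partial D_j}$ has action $a_j$ modulo $\hbar$ for all $b'$ near $b$ and all small $\lambda$.
\end{lemma}

\begin{proof}
The homotopy class of this loop does not depend on $b'$ or $\lambda$. So we may take $b'$ generic, and then take $\lambda$ very small. Around each point of $Z\cap(\{b'\}\times D_j)$ draw a little circle that avoids $Z_\lambda$. The class of our loop is the sum of the classes of $F_\lambda$ on these circles.

A circle around a point of $Q^*$ crosses, in order, the four walls dual to the edges of $Q$. So on this circle $F_\lambda$ is homotopic to $\ell_Q^{\pm1}$, where the sign is that of the intersection. We may therefore put
\[
a_j=\sum_Q\bigl((\{b'\}\times D_j)\cdot Q^*\bigr)\,a_Q .
\]
A small disc meets $Z$ in at most $\binom m2$ points, which gives the bound on $a_j$. If $a_Q\ne0$ then $Q^*\subset K$, so every intersection that contributes to \eqref{eq.sum} for $b'$ lies in one of the discs. Hence $\sum_ja_j=0$.
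\end{proof}

\subsection{Proof of Theorem~\ref{thm.fill}}

We show that $(A_\lambda,J)$ has no jumping section when $\lambda$ is small. Suppose instead that $\lambda_\nu\to0$, and that $s_\nu$ is a jumping section for $A_{\lambda_\nu}$ over $b_\nu$. For large $|b|$ the data are a product for every $\lambda$, so we may assume that $b_\nu\to b\in\R^{k-1}$. Take $w_j$, $D_j$ and $a_j$ as above.

By \eqref{eq.energy} and Lemma~\ref{lem.curv}, the energies $\int|\nabla s_\nu|^2$ are bounded. There are radii $\delta_\nu\to0$ such that $Z_{\lambda_\nu}\cap K\cap\Pi_{b_\nu}$ lies within distance $\delta_\nu$ of the points $w_j$. On the rest of the sphere we use the trivialization $F_{\lambda_\nu}$, which is the outer trivialization near $w=\infty$. There the connection is trivial, the coupling form is $\omega$, and $s_\nu$ becomes a map $v_\nu$ to $M$ with $v_\nu^*\omega\ge0$.

The values of $F_\lambda$ lie in a fixed compact set. So in these trivializations the fiber metrics are uniformly equivalent to a fixed metric on $M$, and the maps $v_\nu$ have bounded Dirichlet energy.

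Let $l_\nu(\rho)$ be the length of the image under $v_\nu$ of the circle $|w-w_j|=\rho$. By the Cauchy--Schwarz inequality, the integral of $l_\nu(\rho)^2\,d\rho/\rho$ from $\delta_\nu$ to the radius of $D_j$ is bounded. Since $\delta_\nu\to0$, there are discs $D_{j,\nu}\subset D_j$, centered at $w_j$ and of radius greater than $\delta_\nu$, such that the length of $v_\nu(\partial D_{j,\nu})$ tends to zero. These short loops bound discs in $M$ whose symplectic areas tend to zero.

Cut $s_\nu$ along the circles $\partial D_{j,\nu}$, and cap off both sides of each cut with the corresponding disc. We obtain
\[
u(s_\nu)=u_{0,\nu}+\sum_ju_{j,\nu}.
\]
Here $u_{0,\nu}$ is the area of a sphere in $M$, and $u_{j,\nu}$ is the area of a section of the fibration associated to the loop $F_{\lambda_\nu}|_{\{b_\nu\}\times\partial D_{j,\nu}}$.

The first term lies in $\hbar\Z$ and is at least $-o(1)$. So $u_{0,\nu}\ge0$ for large $\nu$. For the other terms, Lemma~\ref{lem.sum}, the inequality \eqref{eq.energy} and Lemma~\ref{lem.curv} give
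\[
u_{j,\nu}\in a_j+\hbar\Z,\qquad u_{j,\nu}\ge-4m^3\varepsilon-o(1).
\]
Since $a_j-\hbar\le4m^2\varepsilon-\hbar<-4m^3\varepsilon$, this forces $u_{j,\nu}\ge a_j$ for large $\nu$. Therefore
\[
u(s_\nu)\ \ge\ \sum_ja_j=0 ,
\]
which is a contradiction. \qed

\begin{remark}
The individual terms $u_{j,\nu}$ may be negative, and their number is not bounded in terms of $\varepsilon$. This is why we need the exact cancellation \eqref{eq.sum}, and not only an estimate for each disc.
\end{remark}

\section{The Rips complex and volume}\label{sec.proofs}

\subsection{From homology to homotopy}

Theorem~\ref{thm.fill} needs a filling by a ball, whereas small volume will only give a filling by a chain. The group structure bridges this gap.

\begin{lemma}\label{lem.james}
Let $\alpha\in\pi_k(\G)$ with $k\ge2$, and suppose that its image in $H_k(V_r;\Q)$ is zero. Then some nonzero multiple of $\alpha$ maps to zero in $\pi_k(V_{(k+1)r})$.
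\end{lemma}

\begin{proof}
Let $\mathcal JV_r$ be the James reduced product \cite{Ja}, that is, the free topological monoid on $V_r$ with unit the base point. It is connected, so its rational Hurewicz map is injective \cite[Appendix]{MM}. Hence $N\iota_*\alpha=0$ in $\pi_k(\mathcal JV_r)$ for some $N\ge1$.

Let $\mathcal J_{k+1}V_r$ be the subspace of words of length at most $k+1$. Its inclusion into $\mathcal JV_r$ is an isomorphism on $\pi_k$. Indeed, $V_r$ is homotopy equivalent to a complex with one vertex, and for such a complex all the remaining cells have dimension at least $k+2$. So $N\iota_*\alpha$ already vanishes in $\pi_k(\mathcal J_{k+1}V_r)$.

Finally, convolution \eqref{eq.conv} defines a map $\mathcal J_{k+1}V_r\to V_{(k+1)r}$ that extends the inclusion of $V_r$.
\end{proof}

\begin{lemma}\label{lem.g}
Suppose that $\alpha$ maps to zero in $\pi_k(V_R)$. Then there is a function $g$ as in Theorem~\ref{thm.fill}, with $\varepsilon=2R$.
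\end{lemma}

\begin{proof}
Let $\Phi\colon W\to V_R$ be a continuous extension of $\iota\circ f|_{\partial W}$. For $x$ in the interior of $W$, let $g(x)$ be any point of $\supp\Phi(x)$. Elsewhere put $g=f$.

The sets $\{x:\gamma\in\supp\Phi(x)\}$, for $\gamma\in\G$, form an open cover of $W$. Choose $\eta$ so small that any two points of $W$ at distance less than $\eta$ lie in a common member of this cover. We also require that $f$ varies by less than $R/2$ over distances less than $\eta$ outside the interior of $W$.

Let $|x-x'|<\eta$. If both points are interior to $W$, then their supports share a point, so $d(g(x),g(x'))<2R$. If neither is, the distance is less than $R/2$. If only $x$ is interior, let $x''\in\partial W$ lie on the segment from $x$ to $x'$, and let $\gamma$ belong to the supports of both $\Phi(x)$ and $\Phi(x'')$. By \eqref{eq.supp},
\[
d(g(x),g(x'))\le d(g(x),\gamma)+d(\gamma,f(x''))+d(f(x''),f(x'))<R+\tfrac R2+\tfrac R2 .\qedhere
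\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm.rips}}

Suppose that $\alpha\in\pi_k(\G)$ has zero image in $H_k(V_{r_k};\Q)$. By Lemmas~\ref{lem.james} and~\ref{lem.g}, a nonzero multiple of $\alpha$ has a filling $g$ with $\varepsilon=2mr_k$. Since $8m^3\varepsilon=\frac45\hbar$, this multiple is semistable by Theorem~\ref{thm.fill}. By Proposition~\ref{prop.ss}, $\alpha$ is not detected. This proves the theorem in case (i) of Definition~\ref{def.det}.

In case (ii), consider the map of coalgebras
\[
H_*(G;\Q)\to H_*(V_{r_k};\Q).
\]
Suppose that it has a kernel in some degree at most $k$. Take a nonzero element of the kernel of least degree $j$. The map is injective in lower degrees, so the reduced coproduct of this element vanishes, and the element is primitive. By \cite[Appendix]{MM} it is a rational multiple of the Hurewicz image of an element of infinite order in $\pi_j(G)$. The image of that element in $\pi_j(\G)$ is detected. Since $V_{r_k}\subset V_{r_j}$, this contradicts case (i). \qed

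\subsection{Proof of Corollary~\ref{cor.ball}}

The first assertion holds because $\iota$ factors through $\widehat\G$. For the second, let $Y$ be a compact subset of a ball $\mathbb B(\gamma,r_k/2)$. The constant map with value $\delta_\gamma$ satisfies \eqref{eq.supp} on $Y$. So $\iota|_Y$ is null-homotopic, and $Y$ does not carry $z$. \qed

\subsection{Proof of Theorem~\ref{thm.main}}

The Urysohn width $\UW_{k-1}(Y)$ of a compact metric space $Y$ is the infimum of the numbers $\delta$ such that $Y$ has a continuous map to a $(k-1)$--dimensional complex with all fibers of diameter at most $\delta$. Liokumovich, Lishak, Nabutovsky and Rotman \cite{LLNR}, and by a different method Papasoglu \cite{Pa}, proved that
\begin{equation}\label{eq.width}
\UW_{k-1}(Y)\le C_k\,\mathcal H^k(Y)^{1/k}
\end{equation}
for a constant $C_k$ depending only on $k$.

Let $Y\subset\G$ be a compact set that carries $z$, and suppose that $\UW_{k-1}(Y)<r_k/2$. Then $Y$ has a finite open cover $\{U_i\}$ by nonempty sets of diameter less than $r_k/2$, such that no point lies in more than $k$ of them. Choose points $\gamma_i\in U_i$ and a partition of unity $\{\varphi_i\}$ subordinate to the cover.

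The map $\sum_i\varphi_i\delta_{\gamma_i}\colon Y\to V_{r_k}$ satisfies \eqref{eq.supp}, so it is homotopic to $\iota|_Y$. But it takes values in the $(k-1)$--skeleton. Hence $\iota_*z=0$, contrary to Theorem~\ref{thm.rips}.

Thus $\UW_{k-1}(Y)\ge r_k/2$. By \eqref{eq.width}, the theorem holds with
\[
c_k=\bigl(40\,(k+1)^4\,C_k\bigr)^{-k}.
\]
\qed

\begin{remark}
The inequality \eqref{eq.width} is proved in \cite{LLNR,Pa} for Hausdorff content. So Theorem~\ref{thm.main} also holds for the $k$--dimensional Hausdorff content of $Y$.
\end{remark}

\subsection{Proof of Corollary~\ref{cor.ex}}

In each case we verify (D1).

(1) Let $\alpha$ be the image of the generator of $\pi_3(SU(2))$, and let $H\ne0$ be the normalized Hamiltonian of the maximal torus. By Chern--Weil theory, $\int_{P_\alpha}u^{n+2}$ is a nonzero multiple of $\int_MH^2\omega^n>0$; see \cite{Re} and \cite[Section 3.3]{KM}. So $u^{n+1}$ is nonzero on $P_\alpha$, while it vanishes on the fiber.

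(2) An element of infinite order in $\pi_*(G)$ has odd degree $2j-1\ge3$. The corresponding principal bundle $\mathcal P\to S^{2j}$ has a nonzero real characteristic class, given by a Weyl invariant polynomial of degree $j$.

For $M=G/T$ we have $P_\alpha=\mathcal P/T$. Evaluate the polynomial on the Chern classes of the $T$--bundle $\mathcal P\to P_\alpha$. The result is the pullback of the characteristic class. It is nonzero by the Leray--Hirsch theorem, and it vanishes on the fiber.

For $M=\CP^n$, the fibration $P_\alpha$ is the projectivization of a vector bundle of rank $n+1$ with $c_j\ne0$. The tautological class $x$ satisfies $x^{n+1}=\pm c_j\,x^{n+1-j}\ne0$.

(3) By the theorems of Smale \cite{Sm} and Gromov \cite{Gr85}, the inclusions of $SO(3)$, $PU(3)$ and $SO(3)\times SO(3)$ into the three Hamiltonian groups are homotopy equivalences. Now apply (2). \qed

\section{Local minima of the volume}

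In this section we prove Theorem~\ref{thm.local}. In both examples, Theorem~\ref{thm.msl} bounds the systole of nearby maps, and a sharp systolic inequality converts this into a bound on volume.

\subsection{The torus}

Write $T^2=\R^2/\Z^2$. The Hofer norm pulls back under $h$ to the flat metric $\|(s,t)\|=|s|+|t|$. Its unit ball has area $2$, and the polar body has area $4$. So the Busemann--Hausdorff area of $h$ is $\pi/2$, and its Holmes--Thompson area is $4/\pi$.

Let $h'$ be a smooth map homotopic to $h$, whose induced Finsler metric is at least half of the flat one. Every map sufficiently close to $h$ has these properties. Let $\Lambda\subset\Z^2$ be the lattice of pairs $(s,t)$ with $s+t$ even. We claim that every loop in $T^2$ whose class is a nonzero element of $\Lambda$ has length at least $2$ for the metric of $h'$.

If $|s|+|t|\ge4$, this follows by comparison with the flat metric. The circle subgroups in the classes $(\pm1,0)$, $(0,\pm1)$ and $(\pm1,\pm1)$ act semifreely on $M$. By Theorem~\ref{thm.msl}, every loop in one of these classes has length at least $|s|+|t|$. This settles the classes $(\pm1,\pm1)$.

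It remains to treat $(\pm2,0)$ and $(0,\pm2)$. A loop in the class $(2,0)$ lifts to a loop that winds twice around the cylinder $\R^2/\Z(1,0)$. After a small perturbation, we can cut it at its double points into simple loops. Each of these has winding number $0$ or $\pm1$, so at least two have winding number $\pm1$, and each of those has length at least $1$. The other three classes are treated in the same way, and the claim follows.

Thus the double cover $\R^2/\Lambda$ has systole at least $2$. For a continuous reversible Finsler metric on a $2$--torus, the Busemann--Hausdorff area is at least $\frac\pi4\,\mathrm{sys}^2$ by \cite[Theorem 1.1]{BG}. The Holmes--Thompson area is at least $\frac2\pi\,\mathrm{sys}^2$ by \cite[Theorem 12.1]{Sab}; see also \cite{BG}. Dividing by the degree of the cover, we find that the two areas of $h'$ are at least $\pi/2$ and $4/\pi$ respectively. So $h$ is a local minimum.

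On the other hand, $h$ takes values in $G=PU(2)\times PU(3)$. On fundamental groups it induces the reduction $\Z^2\to\Z/2\times\Z/3$, whose kernel contains $(2,3)$. The vectors $(2,3)$ and $(1,1)$ form a basis of $\Z^2$, so the formula
\[
h_1\bigl(s\,(2,3)+t\,(1,1)\bigr)=h\bigl(t\,(1,1)\bigr)
\]
defines a map $h_1\colon T^2\to G$. It induces the same homomorphism on fundamental groups as $h$. Since $\pi_2(G)=0$, the maps $h$ and $h_1$ are homotopic. The image of $h_1$ is a circle, so $h_1$ has volume zero. This proves part (1).

\subsection{The rotation group}

Give both spheres area $1$, and let $h\colon SO(3)\to\G$ be the diagonal action. It induces a round metric on $SO(3)$. The prime closed geodesics are the translates of the circle subgroups. They are noncontractible and have length $2$. These subgroups act semifreely, so by Theorem~\ref{thm.msl} every noncontractible loop in $SO(3)$ has length at least $2$ for the metric induced by any map homotopic to $h$.

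Let $h'$ be $C^\infty$--close to $h$. The Hamiltonian of each nonzero element of $\mathfrak{so}(3)$ has a unique maximum and a unique minimum, and both are nondegenerate. By the implicit function theorem, $h'$ induces a smooth Finsler metric that is $C^\infty$--close to the round one. A closed geodesic of this metric of length less than $2$ would be close to a prime round geodesic, and hence noncontractible. So there is no such geodesic.

Abbondandolo and Benedetti \cite[Corollary 1]{AB} proved that a Zoll Finsler metric on a closed $3$--manifold is a $C^3$--local maximum of the ratio of the cube of the length of the shortest closed geodesic to the Holmes--Thompson volume. Hence the Holmes--Thompson volume of $h'$ is at least that of $h$. The Busemann--Hausdorff volume of a reversible metric is at least its Holmes--Thompson volume, with equality for Riemannian metrics \cite{AT}. So $h$ is a local minimum for both volumes.

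Let $v$ be the volume of $SO(3)$ acting on one factor of $M$. The diagonal action doubles the metric, so it has volume $8v$. By the K\"unneth formula it is rationally homologous to the sum of the actions on the two factors, and this cycle has volume $2v$. This proves part (2). \qed

\end{document}
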